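\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}
\newcommand{\qed}{\hfill$\Box$}
\newenvironment{proof}{\noindent {\bf Proof.}}{\qed}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}
\parskip 0.1in
\parindent 0em

\title{{\bf A Quadratic Lower Bound on\\ Universal Traversal Sequences for Rings}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A mobile agent has to visit all nodes of an $n$-node ring, in which the two ports of each node are numbered 0 and 1 by an adversary. The agent is {\em blind}: it does not learn the port by which it enters a node. A deterministic algorithm for this task is a {\em universal traversal sequence} for rings. Such sequences of length $O(n^3)$ have been known since the late 1970s, while a series of papers raised the lower bound from $\Omega(n\log n)$ to $\Omega(n^{1.51})$. We prove the lower bound $\Omega(n^2)$.

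The previous polynomial lower bounds came from {\em reflecting sequences}, which must drive the agent $t$ times from end to end of every port-numbered path of length $n$. We settle the order of their length for all $t\ge n$: it is $\Theta(tn^2)$. The lower bound holds for every $t$.

We also obtain two tight trade-offs for blind exploration of rings. The optimal time of a randomized algorithm with success probability $2^{-h}$ is $\Theta(n^2/h)$, for $1\le h\le n$, so the random walk is optimal. The optimal time of a deterministic algorithm with $B$ bits of advice is $\Theta(n^2/B)$, for $2\log n\le B\le n$.

All lower bounds use one family of $\Theta(n^2)$ port-numbered paths, described by Sturmian words. A sequence of length $T$ can take the agent across at most $T$ of them.

{\bf Keywords:} universal traversal sequence, reflecting sequence, ring, exploration, advice, lower bound
\end{abstract}

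\section{Introduction}

An agent that gets no feedback from the network can still visit all of its nodes, by following a suitable list of port numbers prepared in advance. Such lists, called universal traversal sequences, were introduced in the study of the space complexity of graph connectivity \cite{AKLLR}. Their optimal length is unknown even for rings.

We consider rings with $n$ unlabeled nodes. At each node the two incident edges have port numbers 0 and 1, and no consistency between different nodes is assumed. An {\em instance} is such a ring together with a starting node. The agent knows $n$. It is {\em blind}, i.e., it cannot mark nodes and does not see entry ports. Hence its behavior is described by a binary sequence $s=s_1\cdots s_T$: in step $i$ it leaves the current node by port $s_i$. We call $T$ the {\em time}. The sequence {\em explores} an instance if the agent visits all nodes. It is a {\em universal traversal sequence} if it explores all $n$-node instances. Let $U(n)$ be the smallest length of such a sequence.

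A {\em chain} of length $n$ is a path with nodes $0,\dots,n$. Its internal nodes have arbitrarily assigned ports 0 and 1, and at each of the two ends both port numbers lead to the only neighbor. The agent starts at node 0. Its first {\em trip} ends when it reaches node $n$, its second trip ends when it next reaches node 0, and so on. Following Tompa \cite{To}, a sequence is {\em $t$-reflecting} if the agent completes at least $t$ trips in every chain of length $n$. Let $R(t,n)$ be the smallest length of such a sequence.

A uniformly random sequence produces a random walk, whatever the port numbers are. This walk needs expected time $\Theta(n^2)$ to explore a ring or to complete a trip. Earlier lower bounds left room for a carefully designed sequence to be polynomially faster. We address the following problem.
\begin{quotation}
Can a blind agent move through every port-numbered ring or chain asymptotically faster than a random walk?
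\end{quotation}

\subsection{Our results}

The answer is negative. We first prove that
$$U(n)\ \ge\ \left(\frac{3}{4\pi^2}-o(1)\right)n^2 .$$
The best previous bound known to us is $\Omega(n^{1.51})$, due to Dai and Flannery \cite{DF}.

For reflecting sequences we show that, for all $t\ge1$,
$$\left(\frac1{\pi^2}-o(1)\right)tn^2\ \le\ R(t,n)\ \le\ 4(2t+n)n^2,$$
where the term $o(1)$ depends only on $n$. The upper bound is a routine probabilistic argument, and the lower bound improves $\Omega(tn^{1.51})$ from \cite{DF}. Thus $R(t,n)=\Theta(tn^2)$ for $t\ge n$. In particular, the best exponent $\lambda$ in a bound of the form $R(t,n)=\Omega(tn^\lambda)$, which was the subject of \cite{To,BT,DF}, is exactly 2.

We then allow randomization or advice. The optimal time to explore every instance with probability at least $2^{-h}$ is $\Theta(n^2/h)$, for $1\le h\le n$. If an oracle that knows the instance gives $B$ bits of advice to a deterministic agent, then the time is $\Omega(n^2/(B+1))$, and this is tight for $2\log n\le B\le n$. Logarithms are to base 2.

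We do not determine the order of $U(n)$ itself, for which the upper bound remains $O(n^3)$.

\subsection{Related work}

Universal traversal sequences were proposed by Cook. Aleliunas \cite{Al} proved that $U(n)=O(n^3)$, and Aleliunas et al.\ \cite{AKLLR} gave polynomial bounds for regular graphs of every degree. These proofs are probabilistic. For rings, explicit sequences of length $O(n^{4.76})$ were constructed by Istrail \cite{Is}, and of length $O(n^{4.03})$ by Kouck\'y \cite{Ko}. Blindness is essential here, since an agent that sees entry ports explores a ring in time $n-1$.

Bar-Noy et al.\ \cite{BBKLW} proved that $U(n)=\Omega(n\log n)$. Tompa \cite{To} introduced reflecting sequences and obtained the exponent $1.29$, both for $U(n)$ and for $R(t,n)$. Buss and Tompa \cite{BT} raised it to $1.43$, and Dai and Flannery \cite{DF} to $1.51$. These three papers replace the edges of a chain by short chains of one fixed length. They extract shorter reflecting sequences from a given one, and obtain a recurrence by charging them to different positions. Our proof also uses substitution and charging. For other degrees, see \cite{AAR,BRT}. Tools from \cite{BRT} were recently applied to rendezvous in \cite{Pa}.

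Our proof bears a resemblance to the lower bound of Gorain and Pelc \cite{GP} on exploration with a map oracle, which builds on a construction of Borodin, Ruzzo and Tompa \cite{BRT}. In that proof the agent is made oblivious, so that its walk in any gadget projects to one fixed walk in a smaller graph. There is a gadget for each node $v$ of the smaller graph, and it can be explored only if the projected walk visits $v$ often. Different gadgets thus claim {\em disjoint} sets of steps of the same sequence, and their costs add up. We take the notion of an instance oracle from \cite{GP}.

The gadgets of \cite{BRT,GP} are obtained by crossing edges outside a spanning tree. A ring has only one such edge, so different gadgets are needed. Ours are described by the {\em central words} from the theory of Sturmian words. Their recursive generation and their number are classical \cite{dL,dLM}, and we reprove the facts that we need. Recodings of the ring and contractions of runs, related to those in Section \ref{sec:family}, are used for upper bounds in \cite{Is,Ko}, and we claim no novelty for operations of this kind. The new step is Lemma \ref{charge}. It uses two complementary contractions that share the letters of a sequence without overlap, so that nothing is lost when they are iterated.

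\section{A family of hard paths}\label{sec:family}

All words are binary. We write $|w|$ for the length of a word $w$, and $|w|_x$ for the number of occurrences of the letter $x$ in it. We put $\bar x=1-x$ and denote the empty word by $\varepsilon$. A {\em factor} of a word is a block of consecutive letters. A set of words is {\em prefix-free} if none of them is a prefix of another.

\subsection{Tracks and passages}

Consider an edge whose endpoints both have degree 2. Its {\em color} is 1 if its two port numbers are equal, and 0 otherwise. Along a path of nodes of degree 2 the colors can be prescribed arbitrarily. Indeed, fix the port numbers at one node and move away from it: the color of each edge determines the port numbers at the next node.

The {\em difference word} of a sequence $s=s_1\cdots s_T$ is $d=d_1\cdots d_{T-1}$, where $d_i=s_i\oplus s_{i+1}$.

\begin{lemma}\label{rule}
Suppose that in step $i<T$ the agent traverses an edge of color $c$, from $u$ to $v$. If $d_i=c$, then in step $i+1$ it traverses the other edge incident to $v$. Otherwise it goes back to $u$.
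\end{lemma}
\begin{proof}
The edge has port number $s_i$ at $u$, and hence $s_i\oplus c\oplus1$ at $v$. The other port at $v$ is $s_i\oplus c$. The agent takes port $s_{i+1}=s_i\oplus d_i$.
\end{proof}

This rule leads to the following definitions. A {\em track} is a word $w=w_1\cdots w_k$, with $k\ge0$. Its {\em inner states} are the pairs $(i,+)$ and $(i,-)$, for $1\le i\le k$. Its {\em terminal states} are $(0,-)$ and $(k+1,+)$. Reading a letter $c$ in an inner state has the following effect:
$$(i,\pm)\ \longmapsto\
\begin{cases}
(i\pm1,\pm) & \text{if } c=w_i \quad\text{(an {\em advance})},\\
(i,\mp) & \text{if } c\ne w_i \quad\text{(a {\em turn})}.
\end{cases}$$
No letter can be read in a terminal state. A {\em passage} of $w$ is a word that takes the state $(1,+)$ to the state $(k+1,+)$. If $k\ge1$, then every passage ends with the letter $w_k$. For a nonempty track $w$, let $P(w,d)$ be the largest number of pairwise non-overlapping occurrences of passages of $w$ as factors of $d$.

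\begin{lemma}\label{walk}
Let $e_0,\dots,e_{k+1}$ be the consecutive edges of a simple path in a ring or in a chain, where $k\ge1$, and let $w_1,\dots,w_k$ be the colors of $e_1,\dots,e_k$. Suppose that the agent traverses $e_0$ in step $i$, traverses $e_{k+1}$ in step $j>i$, and uses only the edges $e_1,\dots,e_k$ in between. Then $d_{i+1}\cdots d_{j-1}$ is a passage of $w_1\cdots w_k$.
\end{lemma}
\begin{proof}
Represent a traversal of $e_l$ by $(l,+)$ if it follows the direction of the path, and by $(l,-)$ otherwise. Step $i+1$ is represented by $(1,+)$, and step $j$ by $(k+1,+)$. By Lemma \ref{rule}, for $i<r<j$, the letter $d_r$ takes the state of step $r$ to the state of step $r+1$.
\end{proof}

\subsection{Expansion and contraction}

For each letter $x$ we define two operations. The {\em expansion} of a track $w=w_1\cdots w_k$ is the track
$$E_x(w)=x\,g_1\,x\,g_2\,x\cdots x\,g_k\,x,
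\qquad\text{where } g_i=
\begin{cases}
\varepsilon & \text{if } w_i=x,\\
\bar x & \text{if } w_i=\bar x.
\end{cases}$$
In particular, $E_x(\varepsilon)=x$.

Next, write a word $d$ as $\bar x^{j_0}\,x\,\bar x^{j_1}\,x\cdots x\,\bar x^{j_r}$, where $r=|d|_x$ and all $j_i\ge0$. The {\em contraction} of $d$ is the word
$$C_x(d)=c_1\cdots c_{r-1},
\qquad\text{where } c_i=
\begin{cases}
x & \text{if $j_i$ is even},\\
\bar x & \text{if $j_i$ is odd}.
\end{cases}$$
It is empty if $r\le1$. For example, $E_0(010)=00100$, $C_0(0110100)=010$ and $C_1(0110100)=10$.

The next lemma shows that a walk on $E_x(w)$ projects to a walk on $w$, driven by a word that does not depend on $w$. It plays the role that the obliviousness property has in \cite{GP}.

\begin{lemma}\label{project}
If $z$ is a passage of $E_x(w)$, then $C_x(z)$ is a passage of $w$.
\end{lemma}
\begin{proof}
Let $k=|w|$, and let $1=p_0<p_1<\dots<p_k=|E_x(w)|$ be the positions of the letter $x$ in $E_x(w)$. Map the states of $w$ to states of $E_x(w)$ by
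$$f(i,+)=(p_{i-1}+1,+),\qquad f(i,-)=(p_i-1,-).$$
This map sends inner states to inner states, and each terminal state to the terminal state with the same sign.

{\bf Claim:} Let $\sigma$ be an inner state of $w$, and let $j\ge0$. Put $c=x$ if $j$ is even, and $c=\bar x$ if $j$ is odd. If $c$ takes $\sigma$ to $\sigma'$ on $w$, then $\bar x^jx$ takes $f(\sigma)$ to $f(\sigma')$ on $E_x(w)$.

By left-right symmetry we may assume that $\sigma=(i,+)$. Observe first that reading $\bar x^lx$ in the state $(p_i,+)$ causes $l$ turns followed by an advance. The result is $(p_i+1,+)=f(i+1,+)$ for even $l$, and $(p_i-1,-)=f(i,-)$ for odd $l$. There are three cases.
\begin{itemize}
\item $w_i=x$. Then $f(\sigma)=(p_i,+)$, and the observation applies with $l=j$. The result is $f(i+1,+)$ if $c=x$, and $f(i,-)$ otherwise.
\item $w_i=\bar x$ and $j\ge1$. Then $f(\sigma)=(p_i-1,+)$, and position $p_i-1$ holds $\bar x$. The first letter causes an advance to $(p_i,+)$, and the observation applies with $l=j-1$. The result is $f(i+1,+)$ if $c=\bar x$, and $f(i,-)$ otherwise.
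\item $w_i=\bar x$ and $j=0$. Then $c=x$. The single letter $x$ turns $f(\sigma)=(p_i-1,+)$ into $(p_i-1,-)=f(i,-)$.
\end{itemize}
In each case the result is $f(i+1,+)$ if $c=w_i$, and $f(i,-)$ if $c\neq w_i$. This proves the claim.

The passage $z$ ends with $x$, so it is a concatenation of blocks $\bar x^{j_0}x,\dots,\bar x^{j_{r-1}}x$, with $r\ge1$. If $j_0$ were odd, the first block would lead to the terminal state $(0,-)$. Hence $j_0$ is even, and the first block leads to $(2,+)=f(1,+)$. The remaining blocks correspond to the letters of $C_x(z)$. Before each of them the current state of $E_x(w)$ is inner, so the claim applies to them one after another. It follows that $C_x(z)$ takes $(1,+)$ to a state $\sigma$ of $w$ with $f(\sigma)=(p_k+1,+)$. Thus $\sigma=(k+1,+)$.
\end{proof}

\begin{lemma}\label{count}
For every nonempty track $w$ and every word $d$, we have $P(E_x(w),d)\le P(w,C_x(d))$.
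\end{lemma}
\begin{proof}
Let $C_x(d)=c_1c_2\cdots$, and number the occurrences of $x$ in $d$ from left to right. If a factor $z$ of $d$ contains exactly the occurrences $i,\dots,j$, then $C_x(z)=c_i\cdots c_{j-1}$. Non-overlapping factors contain disjoint ranges of occurrences, so their contractions do not overlap in $C_x(d)$. It remains to apply Lemma \ref{project}.
\end{proof}

\subsection{The family and its size}

For a word $\alpha=x_1\cdots x_l$, let $E_\alpha=E_{x_1}\circ\dots\circ E_{x_l}$, where $E_\varepsilon$ is the identity. Define the track
$$W_\alpha=E_\alpha(\varepsilon).$$
Thus $W_{x\beta}=E_x(W_\beta)$. For example, $W_0=0$, $W_{00}=00$, $W_{01}=010$ and $W_{010}=010010$. Expansion commutes with reversal, and hence every $W_\alpha$ is a palindrome.

The following lemma is the source of all our lower bounds.

\begin{lemma}\label{charge}
Let $d$ be any word.\\
1. There are at most $|d|$ nonempty words $\alpha$ such that $P(W_\alpha,d)\ge1$.\\
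2. If $A$ is a finite prefix-free set of nonempty words, then $\sum_{\alpha\in A}P(W_\alpha,d)\le|d|$.
\end{lemma}
\begin{proof}
We use induction on $|d|$. Since $|d|=|d|_0+|d|_1$, it is enough to show, for both statements, that the words $\alpha$ starting with a given letter $x$ contribute at most $|d|_x$.

For such $\alpha$, the track $W_\alpha$ ends with $x$, and so does each of its passages. Hence the contribution is zero if $|d|_x=0$. This also covers the case of empty $d$. Suppose that $|d|_x\ge1$, and let $d'=C_x(d)$. Then $|d'|=|d|_x-1<|d|$. By Lemma \ref{count},
\begin{equation}\label{step}
P(W_{x\beta},d)\le P(W_\beta,d')\qquad\text{for every nonempty }\beta.
\end{equation}

In statement 1, the word $\alpha=x$ contributes at most 1. By (\ref{step}) and the inductive hypothesis, the words $x\beta$ with nonempty $\beta$ contribute at most $|d'|$. The total is at most $|d|_x$.

In statement 2, suppose first that $x\in A$. Then no other word of $A$ starts with $x$, and $P(W_x,d)\le|d|_x$ because every passage of $W_x$ contains $x$. If $x\notin A$, then $\{\beta: x\beta\in A\}$ is a prefix-free set of nonempty words. By (\ref{step}) and the inductive hypothesis, the contribution is at most $|d'|<|d|_x$.
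\end{proof}

It remains to count the short tracks in the family. We use the classical density of coprime pairs.

\begin{proposition}[see \cite{HW}]\label{coprime}
Let $\Delta$ be a fixed triangle of area $S$ in the plane. As $L\to\infty$, the number of pairs of coprime integers in the dilated triangle $L\Delta$ is $(6/\pi^2+o(1))SL^2$.
\end{proposition}

The boundary of $L\Delta$ contains $O(L)$ integer points, so it does not matter which of them are counted. Let $\varphi$ be Euler's function. For $m\ge1$, let $F_m$ be the set of nonempty words $\alpha$ with $|W_\alpha|\le m$.

\begin{lemma}\label{size}
1. $|F_m|=\sum_{j=3}^{m+2}\varphi(j)=(3/\pi^2+o(1))m^2$.\\
2. The set $F_m$ has a prefix-free subset $A_m$ of size $(1/\pi^2+o(1))m^2$.
\end{lemma}
\begin{proof}
Assign a pair of positive integers to each word, as follows. The empty word gets $(1,1)$. If $\alpha$ gets $(a,b)$, then $\alpha0$ gets $(a,a+b)$, and $\alpha1$ gets $(a+b,b)$. Undoing these rules is the subtractive Euclidean algorithm. Hence the assignment is a bijection between words and ordered pairs of coprime positive integers.

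Put $\nu_x(w)=|w|_x+1$. By the definition of expansion,
$$\nu_x(E_x(w))=\nu_0(w)+\nu_1(w),\qquad \nu_{\bar x}(E_x(w))=\nu_{\bar x}(w).$$
Since $E_{\alpha x}=E_\alpha\circ E_x$, induction on $|\alpha|$ shows that, if $\alpha$ gets $(a,b)$, then
$$|E_\alpha(w)|+2=a\,\nu_0(w)+b\,\nu_1(w)\qquad\text{for every track } w.$$
In particular, $|W_\alpha|=a+b-2$. There are $\varphi(j)$ coprime pairs with sum $j\ge2$, and the sum 2 corresponds to the empty word. This gives the formula for $|F_m|$. Its asymptotic value follows from Proposition \ref{coprime}, for the triangle with vertices $(0,0)$, $(1,0)$ and $(0,1)$.

Let $L=m+2$, and let $A_m$ consist of the words whose pairs satisfy
$$a+b\le L,\qquad 2a+b>L,\qquad a+2b>L.$$
These are the words $\alpha\in F_m$ for which neither $\alpha0$ nor $\alpha1$ is in $F_m$. The sum $a+b$ grows whenever a letter is appended, so $A_m$ is prefix-free. The inequalities describe $L\Delta$, where $\Delta$ has vertices $(1,0)$, $(0,1)$ and $(\frac13,\frac13)$. Its area is $\frac16$, and Proposition \ref{coprime} gives the size of $A_m$.
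\end{proof}

\section{Deterministic exploration of rings}\label{sec:rings}

We enclose the starting node between two copies of a track. Let $w=w_1\cdots w_k$, where $2k+4\le n$. The instance $I_n(w)$ is an $n$-node ring with starting node $v$, defined as follows. Denote by $e_0,\dots,e_{k+1}$ the first $k+2$ edges clockwise from $v$, and by $e'_0,\dots,e'_{k+1}$ the first $k+2$ edges counterclockwise from $v$. All these edges are distinct. We say that $e_j$ and $e'_j$ have {\em level} $j$. Port 0 at $v$ belongs to $e_0$. The edges of level 0 have color 0, and the edges of level $j$ have color $w_j$, for $1\le j\le k$. These edges form a path with $2k+3<n$ nodes, and the colors determine the port numbers at its nodes. At all other nodes port 0 leads clockwise.

Fix a sequence $s$ with difference word $d$. For $0\le j\le k+1$, let $\tau_j$ be the first step in which the agent traverses an edge of level $j$ in $I_n(w)$. If there is no such step, let $\tau_j=\infty$. Levels are reached in increasing order.

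\begin{lemma}\label{ring}
1. If $s$ explores $I_n(w)$, then $\tau_{k+1}<\infty$.\\
2. For fixed $s$, $n$ and $k$, and for $1\le i\le k+1$, the value $\tau_i$ depends only on $w_1\cdots w_{i-1}$.\\
3. If $1\le i\le j\le k$ and $\tau_{j+1}<\infty$, then some factor of $d_{\tau_i}\cdots d_{\tau_{j+1}-1}$ is a passage of $w_i\cdots w_j$.
\end{lemma}
\begin{proof}
The edges of level at most $k$ cover fewer than $n$ nodes, and the agent can leave these nodes only by an edge of level $k+1$. This proves statement 1.

Every step up to and including step $\tau_i$ starts at an endpoint of an edge of level less than $i$. The port numbers at these nodes are determined by $w_1\cdots w_{i-1}$. This proves statement 2.

For statement 3, suppose that step $\tau_{j+1}$ traverses $e_{j+1}$. The case of $e'_{j+1}$ is symmetric. Before this step the agent stays on the path formed by the edges of level at most $j$, so it must have traversed $e_{i-1}$. After the last such traversal, and before step $\tau_{j+1}$, it uses only $e_i,\dots,e_j$. The first of these steps traverses $e_i$, and hence its number is at least $\tau_i$. Lemma \ref{walk} gives the required passage.
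\end{proof}

\begin{theorem}\label{th:uts}
For every $n\ge6$,
$$U(n)\ \ge\ \sum_{j=2}^{\lfloor n/2\rfloor}\varphi(j)\ =\ \left(\frac{3}{4\pi^2}+o(1)\right)n^2 .$$
\end{theorem}
\begin{proof}
Let $s$ be a universal traversal sequence with difference word $d$, and let $m=\lfloor n/2\rfloor-2$. For every $\alpha\in F_m$, the sequence $s$ explores $I_n(W_\alpha)$. By statements 1 and 3 of Lemma \ref{ring}, we have $P(W_\alpha,d)\ge1$. Statement 1 of Lemma \ref{charge} gives $|s|-1=|d|\ge|F_m|$. Since $\varphi(2)=1$, the theorem follows from Lemma \ref{size}.
\end{proof}

\section{Repeated exploration of chains}

For reflecting sequences we must count all passages of each track. This is the purpose of the second statement of Lemma \ref{charge}.

\begin{lemma}\label{refl-lb}
For all $t\ge1$ and $n\ge3$, we have $R(t,n)\ge t\,|A_{n-2}|$.
\end{lemma}
\begin{proof}
Let $s$ be $t$-reflecting, with difference word $d$. Take $\alpha\in A_{n-2}$, and let $k=|W_\alpha|\le n-2$. Denote by $e_j$ the edge $\{j,j+1\}$ of the chain. Choose the port numbers so that the colors of $e_1,\dots,e_k$ spell $W_\alpha$.

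In a trip from 0 to $n$, consider the first traversal of $e_{k+1}$ and the last traversal of $e_0$ preceding it. By Lemma \ref{walk}, the letters of $d$ indexed by the steps in between form a passage of $W_\alpha$. In the same way, a trip from $n$ to 0 yields a passage of the reverse of $W_\alpha$, which equals $W_\alpha$. Different trips consist of different steps, so $P(W_\alpha,d)\ge t$.

Summing over the prefix-free set $A_{n-2}$ and applying Lemma \ref{charge}, we get $|d|\ge t\,|A_{n-2}|$.
\end{proof}

The upper bound uses the standard method of \cite{AKLLR}. We include the proof for completeness.

\begin{lemma}\label{refl-ub}
For all $t,n\ge1$, we have $R(t,n)\le4(2t+n)n^2$.
\end{lemma}
\begin{proof}
Take a uniformly random sequence consisting of $M=2t+n$ blocks of length $4n^2$. In any fixed chain the agent performs a simple random walk, reflected at the ends. From any node, the expected time to reach a specified end is at most $n^2$. Say that a block {\em fails} if no trip is completed during it. By Markov's inequality, a block fails with probability at most $1/4$, conditionally on all previous blocks.

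If fewer than $t$ trips are completed, then some $M-t$ blocks fail. This has probability at most $2^M4^{-(M-t)}=2^{-n}$. There are $2^{n-1}$ chains of length $n$, so some sequence completes $t$ trips in all of them.
\end{proof}

Lemmas \ref{size}, \ref{refl-lb} and \ref{refl-ub} give the following result.

\begin{theorem}
We have $R(t,n)\ge(1/\pi^2-o(1))\,tn^2$ as $n\to\infty$, uniformly in $t\ge1$. For $t\ge n$, we have $R(t,n)=\Theta(tn^2)$.
\end{theorem}

\section{Exploration with randomization and with advice}

A single track $W_\alpha$ of length at most $n$ is determined by $O(\log n)$ bits, so short advice can reveal it. To defeat longer advice, we concatenate many tracks chosen independently.

\begin{lemma}\label{tail}
There is a constant $\gamma>0$ with the following property. For all integers $n\ge8$ and $1\le h\le n/2-2$, there is a probability distribution on $n$-node instances, such that every fixed sequence of length at most $\gamma n^2/h$ explores the random instance with probability at most $2^{-h}$.
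\end{lemma}
\begin{proof}
By Lemma \ref{size}, there is a constant $\kappa>0$ such that $|F_m|\ge\kappa m^2$ for all $m\ge1$. Let $m=\lfloor(n/2-2)/h\rfloor$ and $Q=|F_m|$. Then $m\ge1$ and $m\ge n/(8h)$.

Choose $\alpha_1,\dots,\alpha_h$ from $F_m$ independently and uniformly. Append zeros to each $W_{\alpha_i}$ to get a word of length $m$, and let $w$ be the concatenation of these $h$ words. Since $2hm+4\le n$, the instance $I_n(w)$ is defined. This is our random instance.

Fix a sequence $s$ with difference word $d$. Let $\theta_i=\tau_{(i-1)m+1}$, for $1\le i\le h+1$. Call an index $i\le h$ {\em fast} if $\theta_{i+1}<\infty$ and $\theta_{i+1}-\theta_i\le Q/16$. By statement 2 of Lemma \ref{ring}, the words $\alpha_1,\dots,\alpha_{i-1}$ determine $\theta_1,\dots,\theta_i$, and hence determine which indices smaller than $i$ are fast.

Condition on $\alpha_1,\dots,\alpha_{i-1}$. If $\theta_i=\infty$, then $i$ is not fast. Otherwise, let $z$ be the factor of $d$ of length $\lfloor Q/16\rfloor$ starting at position $\theta_i$, truncated if $d$ ends earlier. The word $z$ is fixed by the conditioning. If $i$ is fast, then $P(W_{\alpha_i},z)\ge1$, by statement 3 of Lemma \ref{ring}. By Lemma \ref{charge}, this holds for at most $|z|\le Q/16$ of the $Q$ equally likely values of $\alpha_i$. So $i$ is fast with conditional probability at most $1/16$.

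Consequently, the probability that at least $h/2$ indices are fast is at most $2^h16^{-h/2}=2^{-h}$. Suppose now that $s$ explores the instance and that fewer than $h/2$ indices are fast. Then all $\theta_i$ are finite, and
$$|s|\ \ge\ \theta_{h+1}\ >\ \frac h2\cdot\frac Q{16}\ \ge\ \frac{\kappa}{2048}\cdot\frac{n^2}{h}.$$
The lemma follows with $\gamma=\kappa/2048$.
\end{proof}

A standard estimate shows that the random walk matches this bound.

\begin{lemma}\label{rw}
For every integer $1\le h\le n$, a uniformly random sequence of length $4h\lceil n/h\rceil^2\le16n^2/h$ explores any fixed $n$-node instance with probability at least $16^{-h}$.
\end{lemma}
\begin{proof}
The directions of the steps are independent and uniform. Let $l=\lceil n/h\rceil$, and let $X$ be the clockwise displacement in $N=4l^2$ steps. We have $\mathbb{E}X^2=N$ and $\mathbb{E}X^4\le3N^2$. The Paley--Zygmund inequality gives $\Pr[X^2\ge N/4]\ge3/16$. By symmetry, $\Pr[X\ge l]\ge3/32>1/16$. With probability at least $16^{-h}$ this happens in each of $h$ consecutive blocks of $N$ steps. The total displacement is then at least $n$, so all nodes are visited.
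\end{proof}

\subsection{Randomization}

A randomized algorithm for a blind agent, working in time $T$, is a probability distribution on sequences of length at most $T$.

\begin{theorem}
For integers $1\le h\le n$, the optimal time of a randomized blind agent that explores every $n$-node instance with probability at least $2^{-h}$ is $\Theta(n^2/h)$.
\end{theorem}
\begin{proof}
We may assume that $n$ is large. Suppose that $h+1\le n/2-2$, and take the distribution from Lemma \ref{tail} with parameter $h+1$. An algorithm working in time at most $\gamma n^2/(h+1)$ explores the random instance with probability at most $2^{-h-1}$. Hence its success probability on some instance is less than $2^{-h}$. If $h+1>n/2-2$, then the trivial lower bound $n-1$ is already $\Omega(n^2/h)$.

For $h\ge4$, the upper bound follows from Lemma \ref{rw} with parameter $\lfloor h/4\rfloor$. For $h<4$, recall that a random walk covers the ring in expected time $n(n-1)/2$. By Markov's inequality, it does so within $n^2$ steps with probability at least $1/2$.
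\end{proof}

\subsection{Advice}

An {\em instance oracle} \cite{GP} sees the port-numbered ring and the starting node, and gives the agent a binary string. A deterministic blind agent chooses its sequence as a function of $n$ and of this string. It must explore every instance, and its time is the worst case over all $n$-node instances.

\begin{theorem}
Every deterministic blind agent that gets at most $B$ bits of advice from an instance oracle needs time $\Omega(n^2/(B+1))$ to explore $n$-node rings. For $2\log n\le B\le n$, the optimal time is $\Theta(n^2/B)$.
\end{theorem}
\begin{proof}
We may assume that $n\ge16$. If $B+1>n/2-2$, the lower bound $n-1$ suffices. Otherwise, take the distribution from Lemma \ref{tail} with $h=B+1$. There are fewer than $2^h$ advice strings, so the agent uses fewer than $2^h$ sequences. Suppose that all of them have length at most $\gamma n^2/h$. Then, with positive probability, none of them explores the random instance. On such an instance the agent fails, whatever advice it gets.

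For the upper bound, let $h=\lfloor B/8\rfloor$. Since $B\ge2\log n\ge8$, we have $h\ge B/16$ and $2^B\ge n16^h$. Choose $2^B$ independent random sequences as in Lemma \ref{rw}. A fixed instance is explored by none of them with probability at most
$$(1-16^{-h})^{2^B}\le e^{-n}.$$
Up to rotation there are at most $2^n$ instances. Hence some list of $2^B$ sequences contains an exploring sequence for every instance. The agent and the oracle use the lexicographically first such list, and the advice is the index of a suitable sequence. The time is at most $16n^2/h\le256n^2/B$.
\end{proof}

\section{Conclusion}

A blind agent cannot move through all port-numbered rings or chains asymptotically faster than a random walk. Our bounds are tight, up to constant factors, for reflecting sequences with $t\ge n$, for randomized exploration, and for deterministic exploration with between $2\log n$ and $n$ bits of advice.

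For deterministic exploration without advice a gap remains, between $\Omega(n^2)$ and $O(n^3)$. The proof of Theorem \ref{th:uts} uses only $O(n^2)$ instances, and any polynomial number of instances is explored by some sequence of length $O(n^2\log n)$, by the probabilistic argument. A larger exponent would therefore require a superpolynomial family of port numberings. We leave the following problem open.

Does a universal traversal sequence for $n$-node rings need length $n^{2+\delta}$, for some constant $\delta>0$?

\end{document}
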